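\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{itemsep=1pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}[theorem]

\newcommand{\E}{\mathbb{E}}
\newcommand{\MM}{\textsc{Unrolled-Strassen}}
\newcommand{\Partition}{\textsc{Partition}}
\newcommand{\Sort}{\textsc{Retry-Sort}}
\newcommand{\FFT}{\textsc{Shallow-FFT}}
\newcommand{\home}{\mathit{home}}
\newcommand{\tagg}[1]{\smallskip\noindent[#1.]}

\title{Short Proofs of Low-Depth Bounds for the\\
Binary-Forking Model without Atomics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the binary-forking model a thread creates other threads one at a time, so starting or synchronizing $n$ of them takes $\Theta(\log n)$ steps. Ahmad, Chowdhury, Das, Ganapathi, Gregory and Javanmard showed that, despite this cost and without atomic instructions, Strassen's matrix multiplication (MM) and comparison sorting can be done in optimal span, and the Fast Fourier Transform (FFT) in nearly optimal span.

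In this paper, we give short, self-contained proofs of all three results, two of them in a stronger form. We run Strassen's MM in $O(\log n)$ span and $O(n^{\log_2 7})$ work, which removes a factor of $\log\log n$ and answers a question of Ahmad et al. We sort in $O(\log n)$ span and $O(n\log n)$ work, both with high probability, and lower the space to $O(n\sqrt{\log n})$. We obtain their FFT trade-off by stopping the Cooley--Tukey recursion early. Each algorithm is a single recursion built from parallel loops, sums and prefix sums.
\end{abstract}

\section{Introduction}

We simplify the proofs of three low-span bounds in the binary-forking model without atomics. The model was formalized by Blelloch et al.~\cite{BFGS}. Unlike the PRAM, it charges logarithmic span for every parallel loop. A divide-and-conquer algorithm that runs such a loop on each of $\log n$ levels therefore typically has $\Theta(\log^2 n)$ span. The standard parallel versions of Strassen's MM and of the radix-2 FFT are examples.

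For sorting, Cole and Ramachandran~\cite{CR} achieved $O(\log n\log\log n)$ span with optimal work, deterministically. Blelloch et al.~\cite{BFGS} used randomization and atomic test-and-set (TS) to achieve $O(\log n)$ span w.h.p.\footnote{A bound holds with high probability (w.h.p.) if, for every constant $\alpha\ge1$, it holds with probability $1-O(n^{-\alpha})$. The constant in the bound may depend on $\alpha$. Here $n$ is the size of the original input.} and optimal expected work. Ahmad et al.~\cite{Ahmad} removed TS and made the work bound hold w.h.p., at the price of extra space. They also reduced the span of Strassen's MM to $O(\log n)$ and that of FFT to $O(\log n\log\log\log n)$, at the price of extra work. (The conference version is~\cite{AhmadSPAA}. Our comparisons and theorem numbers refer to~\cite{Ahmad}.) We know of no later simplification of these results.

\paragraph{Our Contributions.} We reprove the three principal theorems of~\cite{Ahmad} in the same model, without using any of its lemmas. We show that: \textbf{(1)} Strassen's MM can be run in $O(\log n)$ span with no asymptotic increase in work, which implies \cite[Theorem~2.4]{Ahmad} and settles the first open problem of that paper; \textbf{(2)} sorting takes $O(\log n)$ span and $O(n\log n)$ work w.h.p.\ in $O(n\sqrt{\log n})$ space, which implies \cite[Theorem~3.6]{Ahmad}; and \textbf{(3)} the FFT bounds of \cite[Theorem~4.3]{Ahmad} are attained by the Cooley--Tukey recursion with a naive base case. Table~\ref{tab:summary} compares the bounds.

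\paragraph{Major Techniques.} For MM, Ahmad et al.\ store intermediate matrices at $O(\log\log n)$ levels of Strassen's recursion and compute each stored entry separately. The idea of keeping only so few levels also appears in the threshold circuits of Parekh et al.~\cite{PPJA}, and we use it too. In~\cite{Ahmad} there is one schedule of levels for the inputs and another for the outputs. Both are tuned to give each stage a work bound of about $n^{\log_2 7}$, and this is the source of the factor $\log\log n$. We observe that no tuning is needed. If one always jumps over a quarter of the remaining levels, then the jump can be made by brute force, and the costs of the jumps form a convergent series.

For sorting, the obstacle identified in~\cite{Ahmad} is that a random partition of a small subproblem does not succeed with high probability in $n$. Their algorithm therefore stops recursing at depth $\log\log\log n$, calls the Cole--Ramachandran sort, and drops colliding keys along the way. The proof then bounds the runs of dropped keys and merges them back in four further steps. We need none of this. We repeat a failed partition, as Blelloch et al.\ do, and follow a single key. The product of the sizes of all partitions in which it takes part has expectation $n^{O(1)}$, and the logarithm of this product bounds both the span and the work per key. One application of Markov's inequality gives both bounds.

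The ingredients of our sort are known. Recursive sample sort goes back to \cite{FM,Reischuk}, and its use with restarts in this model to~\cite{BFGS}. Writing many copies of a key and keeping one comes from a preliminary algorithm in~\cite{Ahmad}, which uses $\Theta(n\log n)$ space and is given an expected work bound there. Letting the survivors of one round try more cells in the next is standard on the PRAM~\cite{MV,BH}. Charging work to individual keys is the textbook route to high-probability bounds for quicksort~\cite{DP}. What we add is the observation that they suffice. Hutton and Melrod~\cite{HM} recently obtained high-probability work bounds for semisorting, in polylogarithmic depth, by a different analysis of restarts.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
Algorithm & Work $(T_1)$ & Space $(S_\infty)$ & Span $(T_\infty)$\\\hline
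\multicolumn{4}{|l|}{\emph{Strassen's Matrix Multiplication}}\\\hline
\textsc{Strassen-S} \cite{Ahmad} & $O(n^w\log\log n)$ & $O(n^w)$ & $O(\log n)$\\
\textsc{Strassen-W} \cite{Ahmad} & $O(n^w)$ & $O(n^w/\log\log n)$ & $O(\log n\log\log\log n)$\\
Theorem~\ref{thm:mm} & $O(n^w)$ & $O(n^w)$ & $O(\log n)$\\
Corollary~\ref{cor:mm} & $O(n^w)$ & $O(n^w/\log^{1-2/w}n)$ & $O(\log n)$\\\hline
\multicolumn{4}{|l|}{\emph{Sorting}}\\\hline
Blelloch et al.\ (with TS) \cite{BFGS} & $O(n\log n)$ exp. & $O(n)$ & $O(\log n)$ w.h.p.\\
\textsc{Full-Sort} \cite{Ahmad} & $O(n\log n)$ w.h.p. & $O\big(\frac{n\log n\log\log\log n}{\log\log n}\big)$ & $O(\log n)$ w.h.p.\\
Theorem~\ref{thm:sort} & $O(n\log n)$ w.h.p. & $O(n\sqrt{\log n})$ & $O(\log n)$ w.h.p.\\\hline
\multicolumn{4}{|l|}{\emph{Fast Fourier Transform}}\\\hline
\cite{Ahmad} and Theorem~\ref{thm:fft} & $O(t\,n^{1+1/t})$ & $O(n)$ & $O(\log t\log n)$\\\hline
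\end{tabular}
\caption{Earlier bounds and the bounds proved here. We write $w=\log_2 7$, $t$ is a trade-off parameter, and ``exp.'' means in expectation.}
\label{tab:summary}
\end{table}

\paragraph{Binary-Forking Model.} Threads share memory, run asynchronously, and synchronize only through nested forks and joins. A computation is thus a series-parallel DAG of instructions. A comparison, an arithmetic operation, drawing a uniform random index, and allocating a block of uninitialized memory each take one step. Concurrent reads are allowed. As in~\cite{Ahmad}, when several threads write to one cell concurrently, an arbitrary one of the values remains. The choice may depend on the whole execution so far. Only our sorting algorithm writes concurrently, and it reads such a cell only after the writers have joined.

\paragraph{Performance Metrics of a Parallel Program.} The \emph{work} $T_1$ is the number of nodes of the DAG, and the \emph{span} $T_\infty$ is the length of its longest path. As in~\cite{Ahmad}, the \emph{space} $S_\infty$ counts heap memory. Logarithms are to base 2. Reading $n$ inputs requires $\Omega(\log n)$ span, so our $O(\log n)$ span bounds are tight.

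A balanced binary tree implements a parallel loop, a sum or a prefix sum over $N$ items in $O(N)$ work and $O(\log N)$ span. Hence $N$ keys can be sorted \emph{by ranking} in $O(N^2)$ work and $O(\log N)$ span: every key counts the keys smaller than itself, with ties broken by position.

\section{Strassen's Matrix Multiplication}

Let $w=\log_2 7$. We compute $X=UV$ for $n\times n$ matrices over a ring. By padding with zeros, assume that $n=2^k$, so that $n^w=7^k$.

Number the quadrants of a matrix by $p\in\{1,\dots,4\}$, and let $r\in\{1,\dots,7\}$. Strassen~\cite{Strassen} gave constants $A_{rp},B_{rp},C_{pr}\in\{0,\pm1\}$ such that
\begin{equation}\label{eq:strassen}
X_p=\sum_r C_{pr}\,L_rR_r,\qquad\text{where}\quad L_r=\sum_p A_{rp}U_p,\quad R_r=\sum_p B_{rp}V_p .
\end{equation}
Now let $p=p_1\cdots p_a$ and $r=r_1\cdots r_a$ be strings of such digits. Let $U_p$ be the block of side $2^{k-a}$ reached by taking quadrants $p_1,\dots,p_a$ in turn, and likewise $V_p$ and $X_p$. Put $A_{rp}=\prod_i A_{r_ip_i}$, and likewise for $B$ and $C$. Then \eqref{eq:strassen} holds for strings of any length $a\le k$: to pass from $a$ to $a+1$, apply the one-digit identity to each product $L_rR_r$.

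\paragraph{\MM{} MM.} If $k=0$, multiply the two entries. Otherwise use \eqref{eq:strassen} with strings of length $a=\lceil k/4\rceil$.
\begin{enumerate}
\item Compute all entries of all the matrices $L_r$ and $R_r$ in parallel, each by its own parallel sum.
\item Compute the $7^a$ products $L_rR_r$ recursively in parallel.
\item Compute all entries of $X$ in parallel, each by its own parallel sum.
\end{enumerate}

\begin{theorem}\label{thm:mm}
\MM{} multiplies two $n\times n$ matrices in $O(n^w)$ work, $O(\log n)$ span and $O(n^w)$ space, without concurrent writes.
\end{theorem}
\begin{proof}
Correctness is \eqref{eq:strassen}, and each stored entry has only one writer. Step~1 computes $2\cdot7^a4^{k-a}$ sums of $4^a$ terms each, and step~3 computes $4^k$ sums of $7^a$ terms each. The coefficient and address of a term are found serially from its digits in $O(k)$ time. These two steps, together with the forks of step~2, therefore take $O(k\,7^a4^k)$ work and $O(k)$ span.

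\tagg{Work} We have $T_1(k)\le 7^a\,T_1(k-a)+O(k\,7^a4^k)$. Divide by $7^k$ and use $k-a>3k/4-1$:
\[
\frac{T_1(k)}{7^k}\le\frac{T_1(k-a)}{7^{k-a}}+O(k\rho^k),\qquad
\rho=\frac{4}{7^{3/4}}=\Big(\frac{256}{343}\Big)^{1/4}<1 .
\]
The argument $k$ strictly decreases along the recursion, so $T_1(k)/7^k=O\big(1+\sum_{j\ge1}j\rho^j\big)=O(1)$.

\tagg{Span} We have $T_\infty(k)\le T_\infty(\lfloor 3k/4\rfloor)+O(k)$, so $T_\infty(k)=O(k)$.

\tagg{Space} Every allocated cell is written, so the space is at most proportional to the work.
\end{proof}

\paragraph{Using Less Space.} Ahmad et al.\ save space by serializing the bottom or the top of the recursion. Applied to Theorem~\ref{thm:mm}, the same two devices improve their Theorems 2.5--2.7.

\begin{corollary}\label{cor:mm}
With $O(n^w)$ work, one can achieve $(i)$ $O(\log n)$ span in $O(n^w/\log^{1-2/w}n)$ space, and $(ii)$ $O((n^w/s)\log n)$ span in $O(s)$ space, for any $s\in[n^2,n^w]$.
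\end{corollary}
\begin{proof}
$(i)$ Let $\ell=\lfloor\log_7\log n\rfloor$, and run \MM{} on matrices of side $n/2^\ell$ whose entries are $2^\ell\times2^\ell$ blocks. In steps 1 and 3, let the outer parallel loop also range over the $4^\ell$ positions in a block. This multiplies their work and space by $4^\ell$, and adds $O(\ell)$ span on each of $O(\log\log n)$ levels. Solve each of the $n^w/7^\ell$ base cases by the serial Strassen algorithm, in $O(7^\ell)=O(\log n)$ time and $O(4^\ell)$ space. The totals are $O(n^w)$ work, $O(\log n)$ span and $O(n^w(4/7)^\ell)=O(n^w/\log^{1-2/w}n)$ space.

$(ii)$ Run the top $h=\lceil\log_7(n^w/s)\rceil$ levels of Strassen's recursion one product at a time, with parallel additions, and call \MM{} below them. This takes $O(n^w)$ work, $O(7^h\log n)$ span and $O(n^2+n^w/7^h)$ space.
\end{proof}

\paragraph{Strassen-like MM Algorithms.} Suppose that an identity of the form \eqref{eq:strassen} multiplies $m\times m$ block matrices with $M>m^2$ products. For $n=m^k$ take $a=\lceil\delta k\rceil$, where the constant $\delta>0$ is small enough that $\rho=m^2/M^{1-\delta}<1$. With $m^2$ and $M$ in place of $4$ and $7$, the proof of Theorem~\ref{thm:mm} gives $O(n^{\log_m M})$ work and space and $O(\log n)$ span.

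\section{Sorting}

We sort $n$ keys, which we make distinct by breaking ties by input position. The algorithm is a sample sort. Its only subroutine tries to split an array into small buckets, and is allowed to fail.

\paragraph{Partitioning without TS.} For an array of $m$ keys, put
\[
q=\lceil m^{1/6}\rceil,\qquad b=\lceil 2m/q\rceil,\qquad r=\big\lceil 2\sqrt{\log m}\,\big\rceil .
\]
We aim for $q$ buckets of at most $b$ keys each. Every key first tries one random cell. Few keys lose their cell, so there is room for each of those to try $r^2=\Theta(\log m)$ cells. One \emph{run} of \Partition{} is as follows.
\begin{enumerate}
\item Draw $q^3$ keys independently and uniformly, and sort the draws by ranking. For $0<i<q$ let $\pi_i$ be the draw in position $iq^2$, and let $\pi_0=-\infty$ and $\pi_q=+\infty$. Bucket $i$ consists of the keys in $(\pi_{i-1},\pi_i]$. Every key finds its bucket by binary search.
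\item Clear an array made of the tables $H_{1,1},H_{1,2},\dots,H_{q,1},H_{q,2}$, in this order, each with $6br$ cells. Clear a cell $\home[x]$ for every key $x$. Call $x$ \emph{unplaced} while $\home[x]$ is empty.
\item Do the following in round $j=1$ with $d=1$, and then in round $j=2$ with $d=r^2$.
\begin{enumerate}
\item In parallel, every unplaced key writes its index to $d$ independent uniform cells of $H_{i,j}$, where $i$ is its bucket. Join.
\item In parallel, every nonempty cell of $H_{1,j},\dots,H_{q,j}$ writes its address to $\home[x]$, where $x$ is the key whose index it holds. Join.
\end{enumerate}
\item If some key is unplaced, fail. Otherwise mark the cell with address $\home[x]$ for every $x$. A prefix sum over the marks lists every key exactly once, bucket by bucket, and gives the bucket sizes. If some size exceeds $b$, fail. Otherwise overwrite the input with this list and succeed.
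\end{enumerate}

\begin{lemma}\label{lem:partition}
There is a constant $m_0\ge2$ such that the following holds for $m>m_0$. A run of \Partition{} always takes $O(m\log m)$ work, $O(\log m)$ span and $O(m\sqrt{\log m})$ space. Whatever happened before it starts, it fails with probability at most $m^{-2}$. If it succeeds, every bucket has at most $m^{0.9}$ keys.
\end{lemma}
\begin{proof}
Sorting the draws takes $O(q^6)=O(m)$ work. Every key makes $O(\log m)$ comparisons and writes. The tables have $12qbr=O(m\sqrt{\log m})$ cells in all. The run consists of a constant number of parallel phases, each of span $O(\log m)$. This proves the cost bounds, and $b\le m^{0.9}$ for large $m$. It remains to bound the probability of failure.

\tagg{Bucket sizes} If bucket $i$ has more than $b$ keys, then some $b$ keys that are consecutive in sorted order lie strictly between $\pi_{i-1}$ and $\pi_i$. Together they were drawn at most $q^2$ times. For a fixed set of $b$ keys, the number $Y$ of draws from it is binomial with mean $\mu=q^3b/m\ge2q^2$. The Chernoff bound $\Pr[Y\le\mu/2]\le e^{-\mu/8}$ (see~\cite{DP}) applies to each of the at most $m$ sets of $b$ consecutive keys. So some bucket has more than $b$ keys with probability at most $me^{-q^2/4}$. Assume that none does.

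\tagg{Round 1} List the keys of a bucket in a fixed order. Call a key a \emph{repeat} if its cell was also chosen by a key earlier in the list. Every chosen cell places exactly one key, so the number of keys left unplaced equals the number of repeats, whichever writes prevail. Given the choices of the earlier keys, a key is a repeat with probability at most $b/(6br)=1/(6r)$. Hence there are $u=\lceil b/r\rceil$ or more repeats with probability at most
\[
\binom bu(6r)^{-u}\le\Big(\frac{eb}{6ru}\Big)^u\le2^{-b/r}.
\]
Assume that this happens in no bucket. Then each bucket has at most $b/r$ unplaced keys.

\tagg{Round 2} Fix an unplaced key $x$. The other keys of its bucket choose at most $(b/r)r^2=br$ of the $6br$ cells of the second table. If $x$ chooses any cell outside these, it is placed. So it stays unplaced with probability at most $6^{-r^2}\le m^{-4}$.

\smallskip
In total, the run fails with probability at most $me^{-q^2/4}+q2^{-b/r}+m^{-3}$. This is at most $m^{-2}$ for large $m$.
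\end{proof}

\paragraph{\Sort.} If the array has at most $m_0$ keys, sort it by ranking. Otherwise run \Partition{} until it succeeds, and then sort the buckets recursively in parallel, each within its own segment of the array.

\begin{theorem}\label{thm:sort}
\Sort{} sorts $n$ keys in $O(n\sqrt{\log n})$ space. For every $\alpha\ge1$, with probability at least $1-n^{-\alpha}$, it takes $O(\alpha n\log n)$ work and $O(\alpha\log n)$ span.
\end{theorem}
\begin{proof}
A failed run leaves the array unchanged and a successful run puts the buckets in order, so the output is sorted. Assume $n>m_0$. For a key $x$, let $Z_x$ be the product of the input sizes of all runs of \Partition{}, failed or not, whose input contains $x$.

We claim that a call on $m$ keys including $x$, together with its descendants, contributes to $Z_x$ a factor of expectation at most $m^{20}$, whatever happened before the call. We use induction on $m$. For $m\le m_0$ the factor is $1$. Otherwise let $G$ be the number of runs made by the call itself. Lemma~\ref{lem:partition} gives $\Pr[G\ge j]\le m^{-2(j-1)}$, so
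\[
\E\big[m^G\big]\le\sum_{j\ge1}m^{j}\,m^{-2(j-1)}\le2m\le m^2 .
\]
Then $x$ enters a call on at most $m^{0.9}$ keys. Given the past, that call contributes a factor of expectation at most $m^{18}$. This proves the claim.

Thus $\E[Z_x]\le n^{20}$. By Markov's inequality and a union bound over the keys, with probability at least $1-n^{-\alpha}$,
\begin{equation}\label{eq:Z}
\log Z_x\le(21+\alpha)\log n\qquad\text{for every key }x.
\end{equation}
Below, we count the forking of a call's children, and the sorting of those with at most $m_0$ keys, as part of its last run. The cost bounds of Lemma~\ref{lem:partition} still hold.

\tagg{Work} A run on $m$ keys takes $O(m\log m)$ work. Charge $O(\log m)$ to each of its keys. The total is $O(\sum_x\log Z_x)$, which is $O(\alpha n\log n)$ by \eqref{eq:Z}.

\tagg{Span} A path in the DAG enters at most one child of each call. The runs that it meets therefore have nested inputs, and so they share a key $x$. The path spends $O(\log m)$ steps in a run on $m$ keys. Its length is $O(\log Z_x)$, which is $O(\alpha\log n)$ by \eqref{eq:Z}.

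\tagg{Space} A call reuses the same memory for all its runs. The calls at depth $h$ have disjoint inputs, each of size at most $n^{0.9^h}$. The total is $O\big(\sum_{h\ge0}n\sqrt{0.9^h\log n}\big)=O(n\sqrt{\log n})$.
\end{proof}

\paragraph{Charging for Collisions.} Theorem~\ref{thm:sort} counts a write as one step. The proof of \cite[Lemma~3.2]{Ahmad} allows a collision to delay the writers, and our span bound survives this as well.

\begin{corollary}
For a suitable constant $m_0$, \Sort{} has $O(\log n)$ span w.h.p.\ even if $\kappa$ concurrent writes to one cell take $O(\kappa)$ span.
\end{corollary}
\begin{proof}
A cell $\home[x]$ receives at most $r^2=O(\log m)$ concurrent writes. So a run now has span $O(\log m+K)$, where $K$ is the largest number of writes to a table cell in step~3(a). Given the past, the number $Y$ of writes to a fixed cell in its round is binomial. If its mean is $\mu$, then $\E[2^Y]\le e^\mu$. We have $\mu\le r$ when all buckets have at most $b$ keys, and always $\mu\le qr$, since $m\le qb$. Summing over the cells, for large $m$,
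\[
\E\big[2^K\big]\le 12qbr\,\big(e^r+me^{-q^2/4}e^{qr}\big)\le m^3 .
\]
Hence the product of $2^K/m^3$ over the successive runs containing $x$ is a nonnegative supermartingale that starts at $1$. Its final value exceeds $n^{1+\alpha}$ with probability at most $n^{-1-\alpha}$. Otherwise the values of $K$ in these runs sum to at most $3\log Z_x+(1+\alpha)\log n$. A union bound over $x$ and \eqref{eq:Z} finish the proof.
\end{proof}

\section{Fast Fourier Transform}

Let $\omega_m=e^{-2\pi\sqrt{-1}/m}$. The discrete Fourier transform (DFT) of an array $a$ of length $m$ is given by $y[i]=\sum_{j<m}a[j]\,\omega_m^{ij}$. As in the radix-2 algorithm of~\cite{Ahmad}, the input length is $n=2^k$. A prefix product tabulates the powers of $\omega_n$ in $O(n)$ work and $O(\log n)$ span.

For $m=m_1m_2$, $i_1<m_1$ and $i_2<m_2$, the Cooley--Tukey identity~\cite{CT} reads
\[
y[i_1+m_1i_2]=\sum_{j_2<m_2}\omega_{m_2}^{i_2j_2}\;\omega_m^{i_1j_2}\sum_{j_1<m_1}a[m_2j_1+j_2]\,\omega_{m_1}^{i_1j_1}.
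\]
So a DFT of length $m$ consists of $m_2$ parallel DFTs of length $m_1$, followed by $m_1$ parallel DFTs of length $m_2$, and a constant number of passes that permute or scale the entries. Ahmad et al.\ apply this step for a few levels and then switch to a radix-2 algorithm that is divided into stages. The second algorithm can be omitted if the first is continued slightly longer.

\paragraph{\FFT.} Fix $t\ge2$. Split a DFT of length $2^h$ with $m_1=2^{\lfloor h/2\rfloor}$ and $m_2=2^{\lceil h/2\rceil}$. At depth $D=\lceil\log t\rceil$, or when $h=1$, compute all outputs from the definition instead, each by its own parallel sum.

\begin{theorem}\label{thm:fft}
For every $t\ge2$, \FFT{} takes $O(t\,n^{1+1/t})$ work, $O(\log t\log n)$ span and $O(n)$ space.
\end{theorem}
\begin{proof}
Both the work per entry and the span satisfy a recurrence $F(h)\le F(\lfloor h/2\rfloor)+F(\lceil h/2\rceil)+c(h)$, with $c(h)=O(1)$ for the former and $c(h)=O(h)$ for the latter. Unfold it into a binary tree of depth at most $D$, whose nodes are labeled by $h$ and whose root is labeled $k$.

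\tagg{Work} The tree has $O(t)$ nodes. A leaf has $h\le k/2^D+1$, and so costs $O(2^h)=O(n^{1/t})$ per entry. The work per entry is therefore $O(t\,n^{1/t})$.

\tagg{Span} Every node, including a leaf, costs $O(h)$. The labels on each level sum to at most $k$, so the span is $O(Dk)$.

\tagg{Space} Each call works within its own segment of the array. It holds a scratch copy of that segment only during a pass or a base case. The segments that have copies at any one time are disjoint.
\end{proof}

Theorem~4.3 of~\cite{Ahmad} is the case $t=(1/\varepsilon)\log(1/\varepsilon)$ with $1/\varepsilon\in[2,\log n]$. Indeed, $\log t\le2\log(1/\varepsilon)$, and the work bound stated there is $O(n\log^f n)$ with $f=((\log n)/t+\log t)/\log\log n$, which equals $O(t\,n^{1+1/t})$. Their choice $1/\varepsilon=(\log\log n)^2$ gives $O(\log n\log\log\log n)$ span.

\section{Conclusion}

We derived the MM, sorting and FFT bounds of Ahmad et al.\ from one recursion each, and improved the work for MM and the space for sorting. Our constants were chosen to shorten the proofs, and we make no claim about practical speed.

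Of the four problems that close~\cite{Ahmad}, Theorem~\ref{thm:mm} solves the first. We do not solve the others. Our sort still uses concurrent writes and superlinear space, and our FFT does not attain $O(n\log n)$ work and $O(\log n)$ span together.

\begin{thebibliography}{99}
\small
\bibitem{Ahmad} Z.~Ahmad, R.~Chowdhury, R.~Das, P.~Ganapathi, A.~Gregory, and M.~M. Javanmard. Low-depth parallel algorithms for the binary-forking model without atomics. arXiv:2008.13292, 2020.

\bibitem{AhmadSPAA} Z.~Ahmad, R.~Chowdhury, R.~Das, P.~Ganapathi, A.~Gregory, and M.~M. Javanmard. Low-span parallel algorithms for the binary-forking model. In \emph{SPAA}, 2021.

\bibitem{BH} H.~Bast and T.~Hagerup. Fast parallel space allocation, estimation and integer sorting (revised). Technical Report MPI-I-93-123, Max-Planck-Institut f\"ur Informatik, 1993.

\bibitem{BFGS} G.~E. Blelloch, J.~T. Fineman, Y.~Gu, and Y.~Sun. Optimal parallel algorithms in the binary-forking model. In \emph{SPAA}, 2020. arXiv:1903.04650.

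\bibitem{CR} R.~Cole and V.~Ramachandran. Resource oblivious sorting on multicores. \emph{ACM Transactions on Parallel Computing}, 3(4), 2017.

\bibitem{CT} J.~W. Cooley and J.~W. Tukey. An algorithm for the machine calculation of complex Fourier series. \emph{Mathematics of Computation}, 19:297--301, 1965.

\bibitem{DP} D.~P. Dubhashi and A.~Panconesi. \emph{Concentration of Measure for the Analysis of Randomized Algorithms}. Cambridge University Press, 2009.

\bibitem{FM} W.~D. Frazer and A.~C. McKellar. Samplesort: A sampling approach to minimal storage tree sorting. \emph{Journal of the ACM}, 17(3):496--507, 1970.

\bibitem{HM} C.~Hutton and A.~Melrod. High probability work efficient parallel algorithms. arXiv:2603.00898, 2026.

\bibitem{MV} Y.~Matias and U.~Vishkin. Converting high probability into nearly-constant time, with applications to parallel hashing. In \emph{STOC}, 1991.

\bibitem{PPJA} O.~Parekh, C.~A. Phillips, C.~D. James, and J.~B. Aimone. Constant-depth and subcubic-size threshold circuits for matrix multiplication. In \emph{SPAA}, 2018. arXiv:2006.14652.

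\bibitem{Reischuk} R.~Reischuk. Probabilistic parallel algorithms for sorting and selection. \emph{SIAM Journal on Computing}, 14(2):396--409, 1985.

\bibitem{Strassen} V.~Strassen. Gaussian elimination is not optimal. \emph{Numerische Mathematik}, 13:354--356, 1969.
\end{thebibliography}

\end{document}
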